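\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Extreme eigenvalues from one contour integral]{Extreme eigenvalues in rank-one non-Hermitian deformations of the Gaussian Unitary Ensemble from one contour integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $N\times N$ random matrix $J=\mathrm{GUE}+i\gamma\diag(1,0,\ldots,0)$ acquires an eigenvalue outlier when $\gamma$ exceeds $1$. Fyodorov, Khoruzhenko and Poplavskyi described this transition by three limit theorems for the mean eigenvalue density: a large deviation formula for the imaginary parts, and two scaling limits in the window $\gamma-1=O(N^{-1/3})$. We give a short, self-contained proof of all three. The density is written as one integral over a circle, and the limits follow by dominated convergence. No anticommuting variables, special functions or subleading corrections are needed. The proof gives a single formula valid at all heights $Y\gg N^{-1}$. It also covers two degenerate cases in which the original large deviation formula has to be corrected.
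\end{abstract}

\maketitle

\section{Introduction}

A Hermitian random matrix with an imaginary perturbation of rank one is the standard model for the resonances of a chaotic quantum system with one open channel, see \cite{FS97} and the surveys \cite{For,DR}. The matrices studied in this paper are
\begin{equation}\label{model}
J=H+i\gamma\,ee^*,\qquad e=(1,0,\ldots,0)^T,\quad \gamma>0,
\end{equation}
where $H$ is drawn from the Gaussian Unitary Ensemble (GUE) of dimension $N\ge2$, with density proportional to $\exp\{-\frac N2\Tr H^2\}$. The eigenvalues $z_j=X_j+iY_j$ of $J$ lie in the strip $0\le Y\le\gamma$. With angular brackets denoting expectation, their mean density and the mean density of their imaginary parts are
\[
\rho_N(X,Y)=\Big\langle\frac1N\sum_{j=1}^N\delta(X-X_j)\delta(Y-Y_j)\Big\rangle,\qquad
\rho_N^{(\im)}(Y)=\int_\R\rho_N(X,Y)\,dX .
\]
We always use the continuous versions of these densities on $0<Y<\gamma$.

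For fixed $\gamma<1$ and large $N$ the whole spectrum stays close to the real axis. For $\gamma>1$ one eigenvalue moves away, to the height $\gamma-\gamma^{-1}$ \cite{OW,Roc}. Dubach and Erd\H{o}s \cite{DE} proved that this outlier can be told apart from the other eigenvalues once $\gamma>1+N^{-1/3+\epsilon}$. Fyodorov, Khoruzhenko and Poplavskyi \cite{FKP} then showed that the scale $N^{-1/3}$ is sharp. They found the large deviation form of $\rho_N^{(\im)}$ and the limits of both densities in the critical window.

The proof in \cite{FKP}, the only one known to us, has many stages. It starts from a formula for the correlation functions, obtained in \cite{FK99} from the joint density of all eigenvalues. Grassmann integration and a Hubbard--Stratonovich transformation lead to a matrix integral, which is evaluated in Hermite polynomials. A tabulated integral turns these into Laguerre polynomials, whose asymptotics come from those of Bessel functions. In the critical window the leading terms cancel, so the next terms are required. The density in the plane needs a separate analysis of the Hermite polynomials.

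Here we replace this chain by three elementary steps: a change of variables which splits off one eigenvector, an average over the unit sphere, and one application of dominated convergence. None of the results mentioned above is used.

Two of our intermediate formulas are known, and we prove them again so that the argument is complete. Proposition~\ref{p:one} is the one-point case of the formula of Fyodorov and Khoruzhenko \cite{FK99}. We obtain it by the partial Schur decomposition, a method which goes back to Edelman, Kostlan and Shub \cite{EKS}; see \cite{ABBCS,Fyo} for related ways of counting eigenpairs. The generating function \eqref{gf} is the Gaussian case of a formula of G\"otze and K\"osters \cite{GK}, who also had the idea of extracting asymptotics from it by Cauchy's integral. What we add is a way of combining the two. The deformation acts on the generating function as multiplication by a perfect square plus small explicit terms, so the cancellation met in \cite{FKP} has already taken place at finite $N$. The same identity gives a proof of \eqref{gf} in a few lines.

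Section~\ref{s:heur} explains informally why a square should appear. The theorems are stated and discussed in Section~\ref{s:main}. Section~\ref{s:finite} derives the integral formula for the densities, and Sections~\ref{s:p12} and~\ref{s:p3} take its limits. Two short appendices prove the auxiliary statements.

\section{Mean and fluctuation of the resolvent: a heuristic outlook}\label{s:heur}

The following notation is in force throughout the paper:
\begin{equation}\label{not}
z=X+iY,\qquad \eta=\gamma-Y,\qquad r=\frac{\sqrt{Y^2+4}-Y}{2},\qquad R=\frac1{\sqrt{Y^2+4}} .
\end{equation}
Thus $Y=r^{-1}-r$ and $R=r/(1+r^2)$. The rest of this section is motivation and is not used in the proofs.

Splitting off an eigenvalue $z$ of $J$ leaves a matrix $K+i\eta vv^*$ of the same kind, with $K$ Hermitian and $v$ a unit vector. The density at $z$ is governed by the mean square of
\[
\det(z-K-i\eta vv^*)=\det(z-K)\,(1-i\eta\, v^*Gv),\qquad G=(z-K)^{-1}.
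\]
Near the imaginary axis $v^*Gv$ is close to $-ir$, by the semicircle law, and its variance is of order $N^{-2}\Tr GG^*\approx r/(NY)$. One therefore expects the density to contain the factor $(1-\eta r)^2$ plus a term of order $1/(NY)$. For $\gamma$ near $1$ and small $Y$ we have $1-\eta r\approx\frac32Y-(\gamma-1)$. The two terms are then comparable when $Y$ and $\gamma-1$ are of order $N^{-1/3}$, which is the scale found in \cite{DE} from the same fluctuations. This suggests that the square should be kept intact during the calculation.

\section{Main results and discussion}\label{s:main}

Define
\begin{equation}\label{PhiB}
\Phi_\gamma(Y)=Y\eta-\ln\frac\eta\gamma-Yr+2\ln r,\qquad
B_\gamma(Y)=\frac{1}{\sqrt{2\pi}}\,\frac{\gamma}{\eta^2\,Y^{3/2}(Y^2+4)^{1/4}},
\end{equation}
and, for $\gamma>1$,
\[
Y_*=\gamma-\gamma^{-1},\qquad Y_{**}=\frac{2(\gamma-\gamma^{-1})}{3+\sqrt{1+8\gamma^{-2}}} .
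\]
The symbol $\sim$ means that the ratio of the two sides tends to $1$ as $N\to\infty$.

\begin{theorem}\label{t:1}
Let $\gamma$ and $Y\in(0,\gamma)$ depend on $N$ in such a way that $\gamma$ stays bounded and $NY\to\infty$. Then
\begin{equation}\label{unif}
\rho_N^{(\im)}(Y)\sim\frac{B_\gamma(Y)}{\sqrt N}\left[(1-\eta r)^2+\frac{r+R}{NY}\right]e^{-N\Phi_\gamma(Y)} .
\end{equation}
In particular, fix $\gamma>0$, $\epsilon\in(0,1]$ and $y>0$, with $y<\gamma$ if $\epsilon=1$, and let $Y=yN^{-1+\epsilon}$. Then
\begin{equation}\label{LD}
\rho_N^{(\im)}(Y)\sim\frac{1}{\sqrt N}\,\Psi_\gamma(Y)\,e^{-N\Phi_\gamma(Y)},\qquad \Psi_\gamma(Y)=B_\gamma(Y)(1-\eta r)^2,
\end{equation}
except in the following two cases, where \eqref{LD} is false:
\[
\mathrm{(a)}\ \ \gamma>1,\ \epsilon=1,\ y=Y_{**};\qquad\qquad \mathrm{(b)}\ \ \gamma=1,\ \epsilon\le\tfrac23 .
\]
The function $\Phi_\gamma$ is smooth and non-negative on $[0,\gamma)$, and $\Phi_\gamma(0)=0$. For $\gamma\le1$ it is strictly increasing. For $\gamma>1$ its only stationary points are a local maximum at $Y_{**}$ and a local minimum at $Y_*>Y_{**}$, and $\Phi_\gamma(Y_*)=0$.
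\end{theorem}

\noindent{\bf Remark 1.}\quad
Formula \eqref{LD} and the description of $\Phi_\gamma$ make up Theorem~3.1 of \cite{FKP} (we follow the arXiv version), where the exceptions are not listed. They cannot be avoided. In case (a) the right-hand side of \eqref{LD} is zero. In case (b) it omits a term which is at least as large in order as the one retained; the discussion in \cite{FKP} notes this omission for the critical window. Formula \eqref{unif} gives the correct asymptotics in both cases.

\medskip

The next two statements are Theorems~3.2 and~3.3 of \cite{FKP}. They concern the scaling
\begin{equation}\label{crit}
\gamma=1+\frac{\alpha}{N^{1/3}},\qquad X=\frac{q}{N^{1/3}},\qquad Y=\frac{m}{N^{1/3}},
\end{equation}
with $\alpha,q\in\R$ and $m>0$ fixed.

\begin{theorem}\label{t:2}
In the scaling \eqref{crit},
\[
\lim_{N\to\infty}N^{2/3}\rho_N^{(\im)}(Y)=\frac{1}{2\sqrt\pi}\,\frac{\frac{3}{2m}+\left(\frac{3m}2-\alpha\right)^2}{m^{3/2}}\;e^{-m\left(\alpha-\frac m2\right)^2}.
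\]
\end{theorem}

\begin{theorem}\label{t:3}
In the scaling \eqref{crit},
\[
\lim_{N\to\infty}N^{1/3}\rho_N(X,Y)=\frac{1}{4\pi m}\left[\frac1m+\frac{q^2}4+\Big(\frac{3m}2-\alpha\Big)^2\right]e^{-m\left[\frac{q^2}{4}+\left(\alpha-\frac m2\right)^2\right]}.
\]
\end{theorem}

\noindent{\bf Remark 2.}\quad
Theorem~\ref{t:2} is a special case of \eqref{unif}. The large deviation regime and the critical regime thus need no separate treatment.

\section{The mean densities at finite matrix dimension}\label{s:finite}

In this section $N$ and $Y\in(0,\gamma)$ are fixed. We write $K_n$ for an $n\times n$ Hermitian matrix with density proportional to $\exp\{-\frac N2\Tr K_n^2\}$, so that the variance of the entries is $1/N$ for every $n$. The letter $v$ denotes a unit vector in $\C^n$. By unitary invariance, the averages below are the same whether $v$ is fixed or is uniformly distributed and independent of $K_n$.

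\subsection{Splitting off one eigenvector}

\begin{proposition}\label{p:one}
With $n=N-1$,
\begin{equation}\label{one}
\rho_N(X,Y)=\frac1\gamma\Big(\frac\eta\gamma\Big)^{N-2}\sqrt{\frac N{2\pi}}\;e^{-\frac N2X^2-NY\eta}\;\frac nN\,\frac{N^n}{n!}\,\big\langle|\det(z-K_n-i\eta vv^*)|^2\big\rangle .
\end{equation}
\end{proposition}

\begin{proof}
If $Ju=zu$ and $|u|=1$, then $Y=\gamma|u_1|^2$. For $Y>0$ we may therefore fix the phase of $u$ by $u_1>0$. Complete every such unit vector to a unitary matrix $U=(u,V)$ depending smoothly on $u$, for instance by the Gram--Schmidt process. Put $p=V^*e$ and write
\[
U^*HU=\begin{pmatrix}X&h^*\\ h&K\end{pmatrix}.
\]
Then $u$ is an eigenvector of $J$ if and only if $h=-i\gamma u_1p$. In that case
\[
T:=U^*JU=\begin{pmatrix}z&*\\0&J'\end{pmatrix},\qquad z=X+i\gamma u_1^2,\qquad J'=K+i\gamma pp^*,
\]
and $\gamma|p|^2=\eta$, $|h|^2=Y\eta$. This choice of $h$ defines a smooth map $(u,X,K)\mapsto H$ between manifolds of dimension $N^2$. The spectrum of $J$ is almost surely simple, since its discriminant is a non-zero polynomial in the entries of $H$. So the preimages of $H$ correspond one-to-one to the eigenvalues of $J$ with $Y>0$.

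To find the Jacobian, put $\Omega=U^*dU$. Then $U^*dH\,U=U^*dJ\,U=dT+\Omega T-T\Omega$. The lower left block of this matrix is $(z-J')V^*du$. Its diagonal blocks are $dX$ and $dK$, up to terms linear in $du$. The differential is thus block triangular, and
\[
dH=|\det(z-J')|^2\,d\sigma(u)\,dX\,dK .
\]
Here $d\sigma$ is the volume element formed from the real and imaginary parts of $V^*du$. This is the invariant volume on the unit sphere of $\C^N$ modulo phases, and its total mass is $\pi^n/n!$. Under the normalised volume, $u_1^2$ has density $n(1-x)^{n-1}$ on $(0,1)$, so $Y$ has density $(n/\gamma)(\eta/\gamma)^{n-1}$.

The GUE density at $H$ is the density of $K_n$ at $K$ multiplied by
\[
\sqrt{N/2\pi}\;e^{-NX^2/2}\,(N/\pi)^n\,e^{-NY\eta}.
\]
Now apply the area formula, that is, the change of variables in which every preimage is counted \cite[Section~3.3]{EG}. It shows that $N\rho_N(X,Y)$ is the product of the last expression, the mass $\pi^n/n!$, the density of $Y$, and the average of $|\det(z-J')|^2$ over $K$. This is \eqref{one}.
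\end{proof}

\subsection{Mean square of the determinant}

Let $A_n(X,Y)=\langle|\det(z-K_n)|^2\rangle$, with $A_0=1$. For $|t|<1$ put
\[
a=\frac t{1+t},\qquad b=\frac t{1-t},\qquad w=\frac{1-t}{1+t}=1-2a,
\]
and note that $\re w>0$. Finally, let $\cL=\frac14(\partial_X^2+\partial_Y^2)+\frac1{2Y}\partial_Y$. The next two identities come from one average over the sphere, carried out in Appendix~\ref{a:det}.

\begin{proposition}\label{p:det}
For $n\ge1$,
\begin{equation}\label{def}
\big\langle|\det(z-K_n-i\eta vv^*)|^2\big\rangle=\Big(1-\frac\eta n\,\partial_Y+\frac{\eta^2}{n(n+1)}\,\cL\Big)A_n .
\end{equation}
For $|t|<1$,
\begin{equation}\label{gf}
\sum_{n\ge0}\frac{N^nA_n}{n!}\,t^n=\cA:=\frac{e^{NX^2a+NY^2b}}{(1-t)^{3/2}(1+t)^{1/2}} .
\end{equation}
\end{proposition}

Differentiating the explicit function $\cA$ gives
\begin{equation}\label{der}
\frac{\partial_X\cA}{\cA}=2NXa,\qquad \frac{\partial_Y\cA}{\cA}=2NYb,\qquad
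\frac{\cL\cA}{\cA}=N^2(X^2a^2+Y^2b^2)+\frac N2(a+3b).
\end{equation}
For $n=N-1$, the operator in \eqref{def} multiplied by $n/N$ is $1-\frac1N-\frac\eta N\partial_Y+\frac{\eta^2}{N^2}\cL$. By \eqref{der}, it multiplies $\cA$ by
\begin{equation}\label{Q}
Q=(1-\eta Yb)^2+\eta^2X^2a^2+\frac{\eta^2(a+3b)-2}{2N}.
\end{equation}
This is the square anticipated in Section~\ref{s:heur}.

\subsection{The integral over a circle}

We insert \eqref{def}, \eqref{gf} and \eqref{Q} into \eqref{one} and extract the coefficient of $t^{N-1}$ by Cauchy's formula:
\begin{equation}\label{cauchy}
\rho_N(X,Y)=\frac1\gamma\Big(\frac\eta\gamma\Big)^{N-2}e^{-NY\eta}\oint_{|t|=r^2}\frac{e^{NY^2b}}{t^N}\,\sqrt{\frac{Nw}{2\pi}}\,e^{-\frac N2X^2w}\,Q\;\frac{dt}{2\pi i\,(1-t)^2}.
\end{equation}
The dependence on $X$ is Gaussian. Since $\re w>0$ on the contour, integration over $X$ removes the factor $\sqrt{Nw/2\pi}\,e^{-NX^2w/2}$ and replaces $X^2$ in $Q$ by $1/(Nw)$. As $a^2/w=(b-a)/2$, this turns $Q$ into
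\begin{equation}\label{Q0}
Q_0=(1-\eta Yb)^2+\frac{2\eta^2b-1}{N}.
\end{equation}

Now take $\kappa=Yb$ as the variable of integration. Then
\[
\frac{dt}{(1-t)^2}=\frac{d\kappa}{Y},\qquad w=\frac{Y}{Y+2\kappa},\qquad
\frac{e^{NY^2b}}{t^N}=e^{Nf(\kappa)},\quad f(\kappa)=Y\kappa+\ln\Big(1+\frac Y\kappa\Big).
\]
The M\"obius map $t\mapsto\kappa$ is real, and it sends $r^2$ to $r$ and $-r^2$ to $r-2R$. The contour therefore becomes the circle
\begin{equation}\label{circle}
\kappa=r+R\,(e^{i\varphi}-1),\qquad -\pi\le\varphi\le\pi .
\end{equation}
Put $M=NYR$ and, for a function $g$ on this circle,
\[
\cI[g]=\sqrt{\frac M{2\pi}}\int_{-\pi}^{\pi}g\;e^{N(f(\kappa)-f(r))}\,e^{i\varphi}\,d\varphi .
\]
Since $f(r)=Yr-2\ln r$ and $d\kappa=iRe^{i\varphi}d\varphi$, the factors in front of $\cI$ combine into those of \eqref{PhiB}. We obtain the exact formulas
\begin{align}
\rho_N(X,Y)&=\frac{B_\gamma(Y)}{\sqrt N}\,e^{-N\Phi_\gamma(Y)}\;\cI\Big[\sqrt{\frac{Nw}{2\pi}}\,e^{-\frac N2X^2w}\,Q\Big],\label{exact2}\\
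\rho_N^{(\im)}(Y)&=\frac{B_\gamma(Y)}{\sqrt N}\,e^{-N\Phi_\gamma(Y)}\;\cI[Q_0].\label{exact1}
\end{align}

\noindent{\bf Remark 3.}\quad
As a check on the constants, take $N=2$. Then \eqref{cauchy} and \eqref{Q0} give $\rho_2^{(\im)}(Y)=\gamma^{-1}e^{-2Y\eta}\big(1+(Y-\eta)^2\big)$. This is the derivative of $\gamma^{-1}(Y-\frac\gamma2)e^{-2Y\eta}$, so its integral over $(0,\gamma)$ is $1$.

\section{Proof of Theorems \ref{t:1} and \ref{t:2}}\label{s:p12}

From now on $\gamma$ is bounded and $NY\to\infty$. Then $r$, $R$ and $r-R=Rr^2$ are bounded above and away from zero, and $M$ is of order $NY$. We regard functions on the circle \eqref{circle} as functions of $s=\sqrt M\,\varphi$. The only asymptotic tool we need is the following form of Laplace's method, proved in Appendix~\ref{a:lap}.

\begin{lemma}\label{l:lap}
Suppose that $g_N(s)\to g(s)$ for every $s\in\R$, and that $|g_N(s)|\le C(1+|s|)^k$ for $|s|\le\pi\sqrt M$, with $C$ and $k$ independent of $N$. Then
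\[
\cI[g_N]\to\frac1{\sqrt{2\pi}}\int_\R g(s)\,e^{-s^2/2}\,ds .
\]
\end{lemma}

Let $\xi=\sqrt M(e^{i\varphi}-1)$ and $\delta=1-\eta r$. Then $|\xi|\le|s|$, $\xi\to is$, and
\begin{equation}\label{xi}
\kappa=r+\frac{R\,\xi}{\sqrt M},\qquad 1-\eta\kappa=\delta-\eta\sqrt{\frac R{NY}}\;\xi .
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{t:1}]
By Lemma~\ref{l:lap}, $\cI[1]\to1$, $\cI[\xi]\to0$ and $\cI[\xi^2]\to-1$. Since $Q_0=(1-\eta\kappa)^2+(2\eta^2\kappa-Y)/(NY)$, it follows from \eqref{xi} that
\[
\cI[Q_0]=\delta^2(1+o(1))+o\Big(\frac{|\delta|}{\sqrt{NY}}\Big)+\frac{\eta^2(2r-R)-Y+o(1)}{NY}.
\]
We have $\eta^2=r^{-2}+O(|\delta|)$ and $r^{-2}(2r-R)-Y=r+R$. The last fraction is therefore $(r+R+o(1))/(NY)+O(|\delta|/(NY))$. Because $|\delta|/\sqrt{NY}\le\delta^2+1/(NY)$, all the error terms are $o(\delta^2+1/(NY))$. Hence $\cI[Q_0]\sim\delta^2+(r+R)/(NY)$, and \eqref{exact1} gives \eqref{unif}.

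We turn to the rate function. From $Y=r^{-1}-r$ we get $\frac d{dY}(2\ln r-Yr)=-2r$, so
\begin{equation}\label{Phi'}
\Phi_\gamma'(Y)=\Big(\eta+\frac1\eta\Big)-\Big(r+\frac1r\Big)=\frac{(\eta-r)(\eta r-1)}{\eta r},\qquad \Phi_\gamma(0)=0 .
\end{equation}
The factors $\eta-r=\gamma-r^{-1}$ and $\eta r-1$ are strictly decreasing in $Y$, and both equal $\gamma-1$ at $Y=0$. If $\gamma\le1$, both are negative for $Y>0$, and so $\Phi_\gamma'>0$.

Let $\gamma>1$. The first factor vanishes where $\eta=r=\gamma^{-1}$, that is, at $Y_*$, and substitution gives $\Phi_\gamma(Y_*)=0$. The second factor is already negative there, so its zero lies in $(0,Y_*)$. At that zero $r^{-1}=\gamma-Y$ and $r=\gamma-2Y$. Thus $(\gamma-Y)(\gamma-2Y)=1$, and the only root of this equation below $\gamma$ is $\frac14(3\gamma-\sqrt{\gamma^2+8})=Y_{**}$. The signs of $\Phi_\gamma'$ on the three resulting intervals are $+,-,+$. This proves all the claims about $\Phi_\gamma$.

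Finally, by \eqref{unif}, formula \eqref{LD} holds if and only if $NY\delta^2\to\infty$. If $\epsilon=1$, then $\delta$ is a constant, which vanishes only in case (a). If $\epsilon<1$, then $\delta\to1-\gamma$, which suffices when $\gamma\ne1$. If $\epsilon<1$ and $\gamma=1$, then $\delta\sim\frac32Y$, and $NY^3\to\infty$ precisely when $\epsilon>\frac23$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:2}]
We have $r=1-\frac Y2+O(Y^2)$. So at the height $\mu N^{-1/3}$, uniformly in $0\le\mu\le m$,
\[
N^{1/3}(\eta-r)\to\alpha-\frac\mu2,\qquad N^{1/3}(\eta r-1)\to\alpha-\frac{3\mu}2 .
\]
Integrating \eqref{Phi'}, we find
\[
N\Phi_\gamma(Y)\to\int_0^m\Big(\alpha-\frac\mu2\Big)\Big(\alpha-\frac{3\mu}2\Big)d\mu=m\Big(\alpha-\frac m2\Big)^2 .
\]
Therefore
\begin{equation}\label{pref}
\frac{B_\gamma(Y)}{\sqrt N}\,e^{-N\Phi_\gamma(Y)}\to\frac{e^{-m(\alpha-\frac m2)^2}}{2\sqrt\pi\,m^{3/2}},\qquad N^{1/3}\delta\to\frac{3m}2-\alpha .
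\end{equation}
As $r+R\to\frac32$ and $NY=mN^{2/3}$, the theorem follows from \eqref{unif}.
\end{proof}

\section{Proof of Theorem \ref{t:3}}\label{s:p3}

\begin{proof}
Put $\omega=w/Y=(Y+2\kappa)^{-1}$. In the scaling \eqref{crit}, formula \eqref{exact2} reads
\[
N^{1/3}\rho_N(X,Y)=\frac{B_\gamma(Y)}{\sqrt N}\,e^{-N\Phi_\gamma(Y)}\,\cI[g_N],\qquad
g_N=\sqrt{\frac{m\omega}{2\pi}}\;e^{-mq^2\omega/2}\,N^{2/3}Q .
\]
By \eqref{Q} and \eqref{xi},
\[
N^{2/3}Q=\Big(N^{1/3}\delta-\eta\sqrt{R/m}\;\xi\Big)^2+\eta^2q^2a^2+\frac{3\eta^2\kappa}{2m}+\frac{\eta^2a-2}{2N^{1/3}},\qquad a=\frac{1-Y\omega}2 .
\]
For fixed $s$, both $\eta$ and $\kappa$ tend to $1$, while $R$, $\omega$ and $a$ tend to $\frac12$. Hence
\[
g_N(s)\to\sqrt{\frac m{4\pi}}\;e^{-mq^2/4}\left[\Big(\frac{3m}2-\alpha-\frac{is}{\sqrt{2m}}\Big)^2+\frac{q^2}4+\frac3{2m}\right].
\]

To apply Lemma~\ref{l:lap} we need a polynomial bound on $g_N$. Since $\re\omega>0$, $|\kappa|\le1$ and $|\xi|\le|s|$, it is enough to bound $\omega$. If $|\varphi|\le\pi/2$, then $\re\kappa\ge r-R$ and $\omega=O(1)$. If $|\varphi|>\pi/2$, then $s^2>M$, and
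\[
|\omega|\le\frac1Y\,\frac{1+r^2}{1-r^2}=\frac1{RY^2}=O(N^{2/3})=O(M)=O(s^2).
\]
The lemma now gives
\[
\cI[g_N]\to\sqrt{\frac m{4\pi}}\;e^{-mq^2/4}\left[\Big(\frac{3m}2-\alpha\Big)^2-\frac1{2m}+\frac{q^2}4+\frac3{2m}\right].
\]
Multiplying by the first limit in \eqref{pref} completes the proof.
\end{proof}

\appendix

\section{Proof of Proposition \ref{p:det}}\label{a:det}

Fix an $n\times n$ Hermitian matrix $K$ with eigenvalues $\lambda_j$, and put $G=(z-K)^{-1}$, $P=\det(z-K)$ and $F=|P|^2=\prod_j\big((X-\lambda_j)^2+Y^2\big)$. Since $P$ is holomorphic and $P'=P\Tr G$,
\[
F\Tr G=\tfrac12(\partial_X-i\partial_Y)F,\qquad F|\Tr G|^2=\tfrac14(\partial_X^2+\partial_Y^2)F,\qquad F\Tr GG^*=\frac{\partial_YF}{2Y}.
\]
For $v$ uniform on the unit sphere of $\C^n$, the mean of $|v_j|^2$ is $1/n$, and the mean of $|v_j|^2|v_k|^2$ is $(1+\delta_{jk})/(n(n+1))$. Diagonalising $K$, we get
\[
\langle v^*Gv\rangle_v=\frac{\Tr G}n,\qquad \big\langle|v^*Gv|^2\big\rangle_v=\frac{|\Tr G|^2+\Tr GG^*}{n(n+1)} .
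\]
Consequently, for $c\in\C$ and $\lambda\in\R$,
\begin{equation}\label{sphere}
F\,\big\langle|c-\lambda\,v^*Gv|^2\big\rangle_v=\Big(|c|^2-\frac\lambda n\big(\re c\;\partial_X-\im c\;\partial_Y\big)+\frac{\lambda^2}{n(n+1)}\,\cL\Big)F .
\end{equation}
As $F$ is a polynomial in $X$ and $Y$, the derivatives commute with averaging over $K=K_n$.

We use \eqref{sphere} twice. First, $\det(z-K-i\eta vv^*)=iP\,(-i-\eta\,v^*Gv)$, so the choice $c=-i$, $\lambda=\eta$ gives \eqref{def}.

Second, $K_{n+1}$ is obtained by bordering $K_n$ with a diagonal entry $x$ and a column $h$, and
\[
\det(z-K_{n+1})=P\,\big(z-x-|h|^2\,v^*Gv\big),\qquad v=h/|h| .
\]
Here $K_n$, $x$, $|h|$ and $v$ are independent, and $v$ is uniform. Moreover $\langle x\rangle=0$, $\langle x^2\rangle=1/N$, $\langle|h|^2\rangle=n/N$ and $\langle|h|^4\rangle=n(n+1)/N^2$. The choice $c=z-x$, $\lambda=|h|^2$ therefore gives
\[
A_{n+1}=\cD A_n,\qquad \cD=X^2+Y^2+\frac1N-\frac{X\partial_X-Y\partial_Y}{N}+\frac{\cL}{N^2},
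\]
and this is also true for $n=0$. On the other hand, by \eqref{der},
\[
\frac{N\cD\cA}{\cA}=NX^2(1-a)^2+NY^2(1+b)^2+\frac32(1+b)-\frac12(1-a)=\frac{\partial_t\cA}{\cA},
\]
because $1-a=(1+t)^{-1}$ and $1+b=(1-t)^{-1}$. So the Taylor coefficients $c_n$ of $\cA$ at $t=0$ satisfy $c_0=1$ and $(n+1)c_{n+1}=N\cD c_n$. Hence $c_n=N^nA_n/n!$, which is \eqref{gf}. \qed

\section{Proof of Lemma \ref{l:lap}}\label{a:lap}

On the circle \eqref{circle}, $|1+Y/\kappa|=|t|^{-1}$ is constant. The modulus of the exponential in $\cI$ is therefore known exactly:
\[
\big|e^{N(f(\kappa)-f(r))}\big|=e^{NY\re(\kappa-r)}=e^{-M(1-\cos\varphi)} .
\]
This is at most $e^{-2s^2/\pi^2}$, and for fixed $s$ it tends to $e^{-s^2/2}$.

It remains to control the phase. For $|\varphi|\le\pi/2$ we have $\re\kappa\ge r-R$, which is bounded away from zero. On this arc
\[
f'(\kappa)=Y\Big(1-\frac1{\kappa(\kappa+Y)}\Big)
\]
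and its first two derivatives are $O(Y)$. Also $f'(r)=0$, since $r(r+Y)=1$. With the principal logarithm, $\im f(\kappa)$ is thus an odd function of $\varphi$ whose first derivative vanishes at $0$ and whose third derivative is $O(Y)$. For fixed $s$ it follows that
\[
N\im f(\kappa)=O(NY|\varphi|^3)=O\big(|s|^3M^{-1/2}\big)\to0 .
\]
Since $\sqrt M\,d\varphi=ds$ and $e^{i\varphi}\to1$, the lemma follows by dominated convergence. \qed

\end{document}
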